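# Infrared form of the displacement function in the Schwinger mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwinger mechanism attributes the gluon mass to a massless colored scalar, which displaces the Ward identity of the three-gluon vertex by a function $\mathbb C(r)$. Existing determinations of $\mathbb C(r)$ involve truncated integral equations and find it finite at the origin. We derive its leading infrared behavior without truncation, assuming that the Landau-gauge functional identities hold and that this scalar and the ghosts are the only massless excitations. The Slavnov-Taylor identity forces the fluctuation operator of the scalar to equal the Faddeev-Popov operator. The scalar loop therefore cancels exactly half of the leading ghost loop in every transverse gluon vertex. As a result, $\mathbb C(r)$ diverges at the origin, logarithmically in four dimensions and as $1/r$ in three, with a coefficient that we give in closed form. We also obtain a test of the mechanism that involves only the gluon and ghost propagators.

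## 1. Introduction

Lattice simulations in the Landau gauge show that the gluon propagator $\Delta(q)$ and the ghost dressing function $F(q)$ are finite at zero momentum [1]. The Schwinger mechanism [2–5] reconciles the resulting gluon mass with BRST symmetry by means of a massless composite scalar $\Phi^a$, which appears as a longitudinally coupled pole in the vertices. The amplitude for forming $\Phi$ out of two gluons, $\mathbb C(r)$, also displaces the Ward identity (WI) of the three-gluon vertex [6].

Ferreira and Papavassiliou [7], building on [6,8], extracted $\mathbb C(r)$ from this WI and found a nonzero signal between 0.3 and 4.3 GeV. One ingredient, the function $\mathcal W(r)$, had to be taken from a truncated Schwinger-Dyson equation. They also argued that the infrared divergences in the WI cancel, leaving $\mathbb C(0)$ finite. Later work determined the mixed poles of the vertex [9], fixed the scale of $\mathbb C(r)$ through a truncated nonlinear Bethe-Salpeter equation [10], and derived the existence of $\Phi$ within the Kugo-Ojima framework [11]. To our knowledge, $\mathbb C(r)$ has not been computed without truncation in any momentum range.

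The infrared analysis of [7,8] rests on the view that the leading nonanalytic terms of the gluon vertices come from ghost loops alone [12]. This has been shown to all orders in the Curci-Ferrari model [13], where the mass is inserted by hand. In the Schwinger mechanism, however, $\Phi$ is as massless as the ghost, and its loops contribute at the same order.

In this work we compute that contribution. Under the hypotheses of Section 2, we find for SU($N$)

$$
\mathbb C(r)=
\begin{cases}
\dfrac{\alpha_s N z^3}{192\pi}\,\ln\dfrac{r^2}{\mu^2}+\text{const}+O(r^2\ln^2 r), & d=4,\\[3mm]
-\dfrac{g^2N z^3}{512\,r}+O(\ln r), & d=3,
\end{cases}
\tag{1}
$$

where $z=\widetilde Z_1F(0)$ and $\widetilde Z_1$ is the finite renormalization constant of the ghost-gluon vertex. The coefficients receive no higher-order corrections. Thus $\mathbb C(r)$ is necessarily nonzero, and its infrared sign and normalization are fixed. Its value at the origin is not finite.

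Our method is Weinberg's low-energy expansion [14]. A relative factor of one half between scalar and ghost determinants has long been known in massive Yang-Mills theory with an elementary Stueckelberg field [15], and Cornwall used that theory to model the gluon mass [4]. What is new here is the proof that the Slavnov-Taylor identity (STI) imposes this structure on the composite scalar, with a known coupling, and the consequences for $\mathbb C(r)$.

The presentation proceeds as follows:

- Section 2 fixes the notation and states the hypotheses.
- Section 3 orders all graphs by their infrared scaling.
- Section 4 determines the required couplings of $\Phi$.
- Sections 5 and 6 evaluate the three ingredients of the WI.
- Section 7 derives Eq. (1) and checks it against the residue of the pole.
- Section 8 formulates the propagator test.
- Section 9 contains the conclusions, and Appendix A the integrals.

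## 2. Basic concepts and working hypotheses

We work in Euclidean space with $d=3$ or $4$, and write $(X\times Y)^a=f^{abc}X^bY^c$ and $P_{\mu\nu}(q)=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. The displaced WI reads [6–8]

$$
\mathbb C(r)=L_{sg}(r)-F(0)\left\{\frac{\mathcal W(r)}{r^2}\,\Delta^{-1}(r)+\widetilde Z_1\frac{d\Delta^{-1}(r)}{dr^2}\right\}.
\tag{2}
$$

Here $L_{sg}$ is the form factor of the transversely projected three-gluon vertex in the soft-gluon limit, equal to one at tree level. The term with braces is the same limit taken with a longitudinal soft leg, pole included. Finally,

$$
\mathcal W(r)=-\frac{1}{d-1}\,r_\alpha P_{\mu\nu}(r)\left[\frac{\partial H_{\mu\nu}(r,q,p)}{\partial q_\alpha}\right]_{q=0},
\tag{3}
$$

where $H_{\mu\nu}$ is the ghost-gluon kernel and $r,q,p$ are the incoming antighost, ghost and gluon momenta.

Let $\Gamma$ generate the proper gluon and ghost vertices, including their Schwinger poles. We omit from $\Gamma$ the term $ih\,\partial\cdot A$ that enforces the gauge condition. Let $A^*_\mu$ and $\sigma$ be the sources of the BRST variations of $A_\mu$ and $c$. The antighost enters only through $\Omega_\mu=A^*_\mu+\partial_\mu\bar c$, and the STI is

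$$
\int\left(\frac{\delta\Gamma}{\delta\Omega_\mu}\cdot\frac{\delta\Gamma}{\delta A_\mu}+\frac{\delta\Gamma}{\delta\sigma}\cdot\frac{\delta\Gamma}{\delta c}\right)=0 .
\tag{4}
$$

We also use the functional form of Taylor's theorem [16]. Under a constant shift $c\to c+\epsilon$,

$$
\delta_\epsilon\Gamma=g\widetilde Z_1\int\left[\Omega_\mu\cdot(A_\mu\times\epsilon)-\sigma\cdot(\epsilon\times c)\right].
\tag{5}
$$

Our hypotheses are the following.

(*i*) The quantities $m^2:=\Delta^{-1}(0)$ and $F(0)$ are finite and positive.

(*ii*) The identities above hold. The Green's functions are invariant under Euclidean motions, parity, global color rotations and charge conjugation.

(*iii*) The Schwinger poles are due to one massless adjoint scalar $\Phi$ that mixes with the gluon, and the ghosts are the only other massless excitations. More precisely, the low-momentum expansion of $\Gamma$ is generated by the dimensionally regularized graphs of a local action for $A$, $\Phi$ and the ghosts. Its coefficients are arbitrary, except that $\Phi$ has no potential.

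Hypothesis (*iii*) expresses the particle content of [5,7,10] in the standard language of effective field theory. A potential would give a pure-gauge field a nonzero $\Gamma$ at zeroth order in momentum, in conflict with Eq. (4). Massive quarks are allowed, since they only change the coefficients of the action.

It is convenient to define

$$
z:=\widetilde Z_1F(0),\qquad e:=gz,\qquad D_\mu:=\partial_\mu+\mathcal A_\mu,\qquad M:=-\partial_\mu D_\mu ,
\tag{6}
$$

where $\mathcal A_\mu$ is the antisymmetric color matrix $eA_\mu\times$. The Faddeev-Popov operator $M$ is symmetric when $A$ is transverse.

## 3. Low-momentum expansion in the presence of Schwinger poles

Assign weight 1 to $\partial$, $A$ and $\Omega$, weight 2 to $\sigma$, and weight 0 to $\Phi$ and $c$. A term of weight $2+\nu$ in the action is said to have index $\nu$. By (*ii*) and (*iii*), $\nu$ is even and nonnegative.

The propagators are $P_{\mu\nu}(k)/m^2$ for the gluon, $1/k^2$ for $\Phi$, and $F(0)/k^2$ for the ghost. There is no mixed gluon-scalar propagator, because the gluon is transverse.

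Consider a graph with $\ell$ loops, $V$ vertices, $n_A$ gluon lines, $n_s$ ghost or scalar lines, and total external weight $E$. Its vertices contain $\sum_i(2+\nu_i)-2n_A-E$ derivatives. Using $\ell=n_A+n_s-V+1$, we find that it scales, up to logarithms, as

$$
p^{\,n-E},\qquad n=2+(d-2)\ell+\sum_i\nu_i .
\tag{7}
$$

We call $n$ the order of the graph. Let $S_0$ be the index-zero action. Its tree graphs have order 2 and its one-loop graphs have order $d$. Trees with one index-two vertex have order 4, and every other graph has order at least $2d-2$. The leading nonanalytic terms thus come from one loop of $S_0$, whatever the size of $g$.

The soft limits in Eqs. (2) and (3) respect this ordering. A soft transverse gluon couples only to operators with a vector index. Regions where loop momenta are of order $q$ are then suppressed at least by $q^{d-2}$. The same holds for the ghost leg, once its explicit factor $q$ has been extracted.

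The most general $S_0$ has the form

$$
S_0=\int\Big\{\mathcal L_0(A,\Phi)+\Omega\,\big[X(\Phi)\,\partial c+Y(\Phi)Ac+Z(\Phi)\,\partial\Phi\,c\big]+U(\Phi)\,\sigma cc+T(\Phi)\,\Omega\Omega cc\Big\},
\tag{8}
$$

with arbitrary color tensors $X,Y,Z,U,T$. The ghost-free part is

$$
\mathcal L_0=\tfrac12m^2A^2+I\,A\cdot\partial\Phi+\tfrac12\,\Phi\,\mathcal Q(A)\,\Phi+O(\Phi^3),\qquad \mathcal Q(0)=-\partial^2 .
\tag{9}
$$

Here $I\neq0$ is the gluon-scalar transition amplitude, and $\mathcal Q(A)$ is an unknown differential operator. The only other term linear in $\Phi$ would be $d^{abc}A^a\cdot A^b\,\Phi^c$, which charge conjugation forbids.

## 4. Couplings of the scalar from the Slavnov-Taylor identity

The order-2 part of $\Gamma$, denoted by $\Gamma_0$, is $S_0$ evaluated at its stationary point in $\Phi$. Equations (4) and (5) are homogeneous in the weight, so $\Gamma_0$ satisfies them by itself. All operators below are understood as power series in $A$.

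Write $A=A_T+\partial\lambda$ with $\partial\cdot A_T=0$. In the absence of ghosts, Eq. (9) gives the stationary point

$$
\bar\Phi=I\,\mathcal Q^{-1}(A_T)\,\partial^2\lambda+O(\lambda^2).
\tag{10}
$$

In particular, $\bar\Phi$ vanishes for transverse $A$. By stationarity, the terms of $\Gamma_0$ linear in $\Omega$ or $\sigma$ are those of Eq. (8) at $\Phi=\bar\Phi$. We denote their coefficients by $sA$ and $sc$.

### 4.1. The BRST variation at leading order

Equation (5) requires

$$
Y(\bar\Phi)A\,\epsilon+Z(\bar\Phi)\,\partial\bar\Phi\,\epsilon=g\widetilde Z_1\,A\times\epsilon
$$

for every $A$. This relation extends to arbitrary $\Phi$. To see this, suppose that the difference of the two sides starts at degree $j$ in $\Phi$. Its term of order $\lambda^j$ is that degree-$j$ expression, evaluated at $A_T$ and at the field in Eq. (10). These two fields can be chosen independently, so the expression vanishes identically.

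Equation (5) likewise gives $T=0$, and $sc=-\frac{e}{2F(0)}\,c\times c$ at $A=0$. The ghost propagator fixes $X(0)=1/F(0)$. Hence

$$
F(0)\,sA_\mu=D_\mu c+x\,\bar\Phi\times\partial_\mu c+O(\bar\Phi^2)\,\partial_\mu c ,
\tag{11}
$$

with one unknown constant $x$.

Next take the part of Eq. (4) that is linear in $\Omega$, and set $A=0$. Since $\delta\Gamma_0/\delta A$ vanishes there, this part states that $s^2A=0$. At $A=0$, Eq. (10) gives $s\bar\Phi=-Ic/F(0)$, and therefore

$$
F^2(0)\,s^2A_\mu=-e\,\partial_\mu c\times c+e\,\partial_\mu c\times c-xI\,c\times\partial_\mu c .
\tag{12}
$$

It follows that $x=0$. This agrees with the vanishing of the ghost-gluon residue at zero gluon momentum, found in [7].

### 4.2. The fluctuation operator

The source-free part of Eq. (4) is $\int sA\cdot\delta\Gamma_0/\delta A=0$. By Eq. (9) and stationarity,

$$
\frac{\delta\Gamma_0}{\delta A}=m^2A+I\,\partial\bar\Phi+O(\bar\Phi^2).
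$$

We keep terms of first order in $\lambda$, use $A\cdot(A\times c)=0$, and integrate by parts:

$$
0=\int\big(m^2A+I\,\partial\bar\Phi\big)\cdot Dc=\int c\,\big[-m^2\,\partial^2\lambda+I\,M(A_T)\,\bar\Phi\big].
\tag{13}
$$

Since $c$ and $\lambda$ are arbitrary, Eq. (10) turns this into $I^2M\mathcal Q^{-1}=m^2$. Setting $A_T=0$ gives the known mass formula $I^2=m^2$ [5]. We conclude that

$$
\boxed{\ \mathcal Q(A_T)=M(A_T)\ }
\tag{14}
$$

to all orders in $A_T$.

As a check, the ghost-free functional becomes

$$
\Gamma_0=\tfrac12m^2\int\big[A^2-(\partial\cdot A)\,M^{-1}(\partial\cdot A)\big]+O(\lambda^3).
$$

Its cubic term is a mixed double pole with residue $zm^2/2$. For $z=1$ this is the value obtained from the Abelianized STI in [9].

## 5. Massless loops and the gluon Green's functions

Expand $S_0$ around a transverse background $A$, for which $\bar\Phi=0$. Let $\alpha$ and $\varphi$ be the gluon and scalar fluctuations. The quadratic form is

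$$
\tfrac12m^2\alpha^2+I\,\alpha\cdot\partial\varphi+\tfrac12\,\varphi M\varphi+F^{-1}(0)\,\bar c\,Mc .
$$

The gauge condition removes the mixing term, and the gluon determinant is independent of $A$. The scalar contributes $\frac12\mathrm{Tr}\ln M$ and the ghosts contribute $-\mathrm{Tr}\ln M$. For transverse $A$ we thus have

$$
\Gamma[A]=\tfrac12m^2\!\int\! A^2-\eta\,\mathrm{Tr}\ln M(A)+\dots,\qquad \eta=\tfrac12 .
\tag{15}
$$

The ellipsis stands for local terms of order 4 and for terms of order at least $2d-2$. Equation (15) covers any number of transverse gluons in general kinematics. We keep $\eta$ explicit, because $\eta=1$ is the result of retaining ghost loops only.

### 5.1. The gluon propagator

Let $B(r)=\int_k 1/[k^2(k+r)^2]$, with $\int_k=\int d^dk/(2\pi)^d$. We expand the logarithm to second order in $\mathcal A\cdot\partial$ and use $\mathrm{tr}\,\mathcal A_\mu\mathcal A_\nu=-e^2NA^a_\mu A^a_\nu$. With Eq. (A2), this gives

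$$
\Delta^{-1}(r)\simeq m^2+\frac{\eta\,e^2N}{d-1}\int_k\frac{k_\mu P_{\mu\nu}(r)k_\nu}{k^2(k+r)^2}
=m^2-\frac{\eta\,e^2N}{4(d-1)}\,r^2B(r).
\tag{16}
$$

The symbol $\simeq$ means that the terms in the ellipsis of Eq. (15) are dropped. Because $B\propto r^{d-4}$,

$$
\frac{d\Delta^{-1}(r)}{dr^2}\simeq\eta\,J(r),\qquad J(r):=-\frac{(d-2)\,e^2N}{8(d-1)}\,B(r).
\tag{17}
$$

### 5.2. The three-gluon vertex

For transverse $A$,

$$
M=-\big(\partial+\tfrac12\mathcal A\big)^2+\tfrac14\mathcal A^2 .
\tag{18}
$$

The last term does not affect the two- and three-point functions. At second order it gives a scaleless tadpole. At third order it gives the trace of an adjoint generator with an anticommutator of two others, which vanishes.

The remaining operator describes a scalar minimally coupled with charge $e/2$. Its determinant is gauge invariant with that charge, and its triangle graph has a direction-independent soft limit for $d>2$. It therefore obeys the undisplaced WI, $gL_{sg}=(e/2)\,d\Delta^{-1}/dr^2$, so that

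$$
L_{sg}(r)\simeq\frac{\eta}{2}\,z\,J(r).
\tag{19}
$$

For $\eta=1$ and $d=4$, Eqs. (17) and (19) reproduce the ghost-loop logarithms of [7,13].

## 6. The ghost-gluon kernel at low momenta

By Section 4.1, the scalar couples to the ghosts in $S_0$ only through terms $\Omega\,O(\Phi^2)\,\partial c$. At one loop these contribute neither to $F$ nor to $\mathcal W$. The two scalar lines either close into a scaleless tadpole or absorb the external gluon. In the second case the loop depends only on the momentum of that gluon, and it vanishes for a transverse polarization.

In addition, $S_0$ has no $AAA$ or $AA\Phi$ vertex. The only one-loop term linear in $\Omega$ and $c$ is therefore

$$
\frac{e^2}{F(0)}\int\Omega_\mu\,\big\langle(\alpha_\mu\times)\,M^{-1}(\alpha_\nu\times)\big\rangle\,\partial_\nu c .
\tag{20}
$$

Define $f(k,r)=1-(k\cdot r)^2/(k^2r^2)$. At zeroth order in the background, the color factor in Eq. (20) is $-N$, and Eq. (A2) gives

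$$
\frac{F(0)}{F(r)}\simeq1-\frac{e^2N}{m^2}\int_k\frac{f(k,r)}{(k+r)^2}=1+\frac{e^2N}{4m^2}\,r^2B(r).
\tag{21}
$$

At first order, $M^{-1}$ supplies one insertion of $\mathcal A\cdot\partial$, and the color factor is $-N/2$. For a transverse gluon index $\nu$, and to first order in $q$,

$$
H_{\mu\nu}(r,q,p)\simeq\widetilde Z_1\left[\delta_{\mu\nu}+\frac{e^2N}{2m^2}\,q_\alpha\int_k\frac{P_{\mu\alpha}(k)\,k_\nu}{k^2(k-r)^2}\right].
\tag{22}
$$

We insert this in Eq. (3), change $k\to-k$, and use Eq. (A3):

$$
\mathcal W(r)\simeq-\frac{\widetilde Z_1e^2N}{2(d-1)m^2}\int_k\frac{(r\cdot k)\,f(k,r)}{k^2(k+r)^2}
=-\frac{\widetilde Z_1}{2m^2}\,r^2J(r).
\tag{23}
$$

In $d=4$ this is the asymptotic form given in [7]. Equation (7) shows that no omitted graph can change it. Unlike Eqs. (17) and (19), it does not depend on $\eta$.

## 7. Displacement function in the deep infrared

### 7.1. Evaluation from the Ward identity

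Substituting Eqs. (17), (19) and (23) in Eq. (2), we obtain

$$
\mathbb C(r)\simeq zJ(r)\left(\frac\eta2+\frac12-\eta\right)=\frac{1-\eta}{2}\,zJ(r).
\tag{24}
$$

For $\eta=1$ the three terms cancel in every dimension, which extends the cancellation observed in [7]. The Schwinger mechanism has $\eta=1/2$, and so

$$
\boxed{\ \mathbb C(r)\simeq L_{sg}(r)\simeq\tfrac14\,zJ(r)\ }
\tag{25}
$$

Equation (1) follows from Eq. (A1). Its remainders are those of Eq. (7), since a graph of order $n$ contributes $r^{n-4}$ to each term of Eq. (2).

The leading divergence of $L_{sg}$ is thus exactly that of the displacement function, while the two terms in braces in Eq. (2) cancel each other at this order. The four-dimensional results are collected in Table 1.

**Table 1.** Coefficients of $\ln r^2$ in $d=4$, in units of $\alpha_sN/(192\pi)$.

| Quantity | Ghost loops only [7] | Ghost and scalar loops |
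|---|---|---|
| $d\Delta^{-1}/dr^2$ | $4z^2$ | $2z^2$ |
| $L_{sg}$ | $2z^3$ | $z^3$ |
| $F(0)\,\mathcal W\Delta^{-1}/r^2$ | $-2z^3$ | $-2z^3$ |
| $\mathbb C$ | $0$ | $z^3$ |

With the SU(3) values $\alpha_s=0.27$, $\widetilde Z_1=0.9333$ and $F(0)=2.88$ quoted in [8] for $\mu=4.3$ GeV, the coefficient of $\ln r^2$ in $\mathbb C(r)$ is $0.026$. The function is negative near the origin, which is also the sign found at intermediate momenta in [7,8].

The finite $\mathbb C(0)$ obtained from the Bethe-Salpeter equation in [7] has a simple explanation. Its one-particle exchange kernel contains no intermediate state of two scalars. In the same way, ladder truncations of the quark sector miss the logarithms generated by pion loops.

### 7.2. Evaluation from the residue of the pole

Equation (25) can be checked without $\mathcal W$. One action that obeys all constraints of Section 4 is $\mathcal L_0=\frac12m^2(A^\theta)^2$. Here $A^\theta=A+D\theta+\dots$ is a finite gauge transform and $\theta\propto\Phi$.

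Expand around the stationary point $\bar\theta$. The ghost determinant does not depend on $\bar\theta$. The gluon-scalar mixing is $O(\bar\theta)$, so it enters the determinant only at $O(\bar\theta^2)$. To first order in $\bar\theta$, and through cubic order in the fields, the scalar loop is therefore $\Gamma_\Phi[A^{\bar\theta}]$, where

$$
\Gamma_\Phi[A]=\tfrac12\,\mathrm{Tr}\ln\big[-(\partial+\tfrac12\mathcal A)^2\big].
$$

For $A=A_T+\partial\lambda$ we have $\bar\theta=-\lambda+\dots$. The pole-free part of the vertex is obtained by setting $\bar\theta=0$. Since $\Gamma_\Phi$ is gauge invariant with charge $e/2$, the terms of order $\lambda A_T^2$ are

$$
\begin{aligned}
\text{full vertex:}&\quad \Gamma_\Phi\big[A_T-e\,A_T\times\lambda\big],\\
\text{pole-free part:}&\quad \Gamma_\Phi\big[A_T-\tfrac e2\,A_T\times\lambda\big].
\end{aligned}
\tag{26}
$$

The scalar contributes $-J/2$ to $d\Delta^{-1}/dr^2$. The two lines of Eq. (26) thus correspond to soft form factors $-zJ/2$ and $-zJ/4$, respectively. Their difference is the pole term, which equals $-\mathbb C$ by Eq. (2). Hence $\mathbb C\simeq zJ/4$, in agreement with Eq. (25).

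## 8. A test based on the propagators alone

Dividing the nonanalytic terms of Eqs. (16) and (21) eliminates the coupling, the mass and the number of colors:

$$
\mathcal R:=\lim_{r\to0}\frac{\Delta(r)/\Delta(0)-1}{F(r)/F(0)-1}=-\frac{\eta}{d-1}.
\tag{27}
$$

The ratio $\mathcal R$ is independent of the renormalization scheme. Its values are given in Table 2.

**Table 2.** Predictions for $\mathcal R$.

| | $d=4$ | $d=3$ |
|---|---|---|
| Schwinger mechanism | $-1/6$ | $-1/4$ |
| Ghost loops only (Curci-Ferrari model) | $-1/3$ | $-1/2$ |

The same two equations express the asymptotic displacement through the propagators. For either value of $\eta$, Eq. (24) becomes

$$
\mathbb C(r)\simeq\frac{z\,m^2}{2(d-1)}\,\frac{d}{dr^2}\ln\big[\Delta^{d-1}(r)\,F(r)\big].
\tag{28}
$$

Neither the three-gluon vertex nor the ghost-gluon kernel appears in this relation.

In $d=4$, the limit in Eq. (27) is approached only logarithmically, because $r^2\ln r^2$ must be separated from $r^2$. The case $d=3$ is more favorable, since the nonanalytic terms are linear in $r$:

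$$
\frac{\Delta(r)}{\Delta(0)}=1+\frac{e^2N}{128\,m^2}\,r+O(r^2\ln r),\qquad
\frac{F(r)}{F(0)}=1-\frac{e^2N}{32\,m^2}\,r+O(r^2\ln r).
\tag{29}
$$

The Schwinger mechanism then predicts that $\Delta^4F$ has zero slope at the origin. With ghost loops alone, this property belongs to $\Delta^2F$.

## 9. Conclusions

We have determined the leading infrared behavior of the displacement function without truncation. The STI fixes the coupling of the massless scalar to transverse gluons, and the resulting loop removes half of the ghost determinant. Under hypotheses (*i*)–(*iii*), both $\mathbb C\equiv0$ and a finite $\mathbb C(0)$ are excluded. The infrared logarithms of the gluon propagator and the three-gluon vertex have half the coefficients given in [7]. The all-order result of [13] remains valid for the Curci-Ferrari model, but does not carry over to a theory containing $\Phi$.

The scope of the result has three limits.

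- It is a consequence of the Schwinger mechanism, and does not prove that QCD realizes that mechanism.
- Hypothesis (*iii*) is essential, because further massless multiplets would add their own determinants. For example, the local formulation of the operator $A^2_{\min}$ [17] contains auxiliary massless fields that cancel the scalar loop.
- It does not fix the constant in Eq. (1), or the shape of $\mathbb C(r)$ in the interval studied in [7,8].

We have not compared Eq. (27) with lattice data. A measurement of the two slopes in Eq. (29) would test the mechanism with no input from truncated equations.

## Appendix A. Massless integrals

In dimensional regularization,

$$
B(r)=-\frac{1}{16\pi^2}\ln\frac{r^2}{\mu^2}+\text{const}\quad(d=4),\qquad B(r)=\frac1{8r}\quad(d=3).
\tag{A1}
$$

The pole contained in the constant is absorbed by the index-two terms of the action. We also need the standard relation

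$$
\int_k\frac{1}{k^4(k+r)^2}=-(d-3)\,\frac{B(r)}{r^2}.
$$

Any numerator term proportional to $(k+r)^2$ leaves a scaleless integral. We may therefore replace $r\cdot k$ by $-(k^2+r^2)/2$ in the numerators. Dropping the remaining scaleless terms, we get

$$
\int_k\frac{f(k,r)}{(k+r)^2}=-\frac1{4r^2}\int_k\frac{(k^2+r^2)^2}{k^2(k+r)^2}=-\frac{r^2B}{4}.
\tag{A2}
$$

In the same way,

$$
\begin{aligned}
\int_k\frac{(r\cdot k)f(k,r)}{k^2(k+r)^2}
&=-\frac{r^2B}{2}+\frac1{8r^2}\int_k\frac{(k^2+r^2)^3}{k^4(k+r)^2}\\
&=r^2B\left(-\frac12+\frac38-\frac{d-3}{8}\right)=-\frac{d-2}{8}\,r^2B .
\end{aligned}
\tag{A3}
$$
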